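\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal W}
\newcommand{\ty}[1]{\textup{\texttt{#1}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\bi}{\mathsf b}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The Optimal Form of Hitchin's Lemma\\
and the Types of Almost Hyper-Hermitian Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
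\maketitle

\begin{abstract}
Mart\'\i n Cabrera \& Swann showed that at most $167$ triples of
Gray-Hervella types can be carried by an almost hyper-Hermitian structure
$(g,I,J,K)$. We prove that $38$ of these never occur, even locally, and we
realise $113$ others. We deduce the exact list of triples of Gray-Hervella
classes that force a compact manifold of dimension at least eight to be
hyperK\"ahler, or locally conformal hyperK\"ahler. Compactness is used for
only one triple.
\end{abstract}

\tableofcontents

\section{Introduction}

Gray \& Hervella \cite{GH} split the covariant derivative of the K\"ahler form
of an almost Hermitian manifold into components in four modules
$\W_1,\dots,\W_4$. An almost hyper-Hermitian manifold has three K\"ahler forms,
and conditions on them interact. Hitchin's lemma \cite{Hi} says that the
manifold is hyperK\"ahler when all three are of class $\W_2$, and by
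\cite{MSY} the class $\W_1+\W_2$ is enough.

Mart\'\i n Cabrera \& Swann \cite{MS} found all the linear relations between
the three covariant derivatives. Of the $816$ unordered triples of classes,
these relations leave $167$ as possible exact types. In dimension at least
$12$ they show that $276$ triples force the structure to be hyperK\"ahler and
that another $44$ force it to be locally conformal hyperK\"ahler; in dimension
$8$ the numbers are $316$ and $44$. That paper asks whether all $167$ types
occur, and singles out the case where $I$, $J$ and $K$ all have type
$\W_1+\W_2+\W_4$. Examples of some types were given in \cite{MS2}, and
Gentili \& Moroianu \cite{GM} have recently classified the ways in which
integrable and semi-K\"ahler structures can coexist. We know of no earlier
result that removes a type from the list.

In this paper we use the differential identities satisfied by the intrinsic
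torsion. They show that a compact almost hyper-Hermitian manifold of dimension
at least $8$ is locally conformal hyperK\"ahler unless its type contains one of
five triples, each of which occurs on a torus (Theorem~\ref{thm:main}). This
gives the best possible statement of Hitchin's kind in terms of Gray-Hervella
classes. Exactly $414$ triples force a compact manifold to be hyperK\"ahler,
and exactly $68$ more force it to be locally conformal hyperK\"ahler. All of
these implications but one hold without compactness. We also show that $38$ of
the $167$ types are impossible, including the one singled out in \cite{MS},
and that $113$ occur (Theorem~\ref{thm:count}). The remaining $16$ types are
left undecided.

Notation is set up in \S\ref{sec:prelim}. Two identities of second order are
derived in \S\ref{sec:second}. The main work is in \S\ref{sec:nK}, where one
of the structures is nearly K\"ahler. The conclusions are drawn in
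\S\ref{sec:hH}, examples are built in \S\ref{sec:ex}, and the paper closes with
a table of the results.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be a connected manifold of dimension $4n\geqslant8$ with a metric
$g=\ip\cdot\cdot$ and orthogonal almost complex structures $I$, $J$ and
$K=IJ=-JI$. We put $\omega_A=g(A\cdot,\cdot)$, identify vectors with one-forms,
and write $\{e_i\}$ for an orthonormal basis. Inner products of real tensors
are sums over all indices. Each general formula also holds after cyclic
permutation of $I,J,K$.

\subsection{Intrinsic Torsion}

Let $\mathcal S$ be the bundle of symmetric endomorphisms that commute with $I$
and $J$. Then $\mathfrak{sp}(n)^\perp=\mathcal SI+\mathcal SJ+\mathcal SK$, so
the Levi-Civita connection is $D+\xi$, where $D$ preserves $g,I,J,K$ and
\begin{equation}\label{eq:xi}
\xi_X=-\sum_{A=I,J,K}\tau_A(AX)\,A,\qquad \tau_A\in T^*M\otimes\mathcal S .
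\end{equation}
In the notation of \cite{MS}, $2A_{(1)}\tau_A=\lambda_A\otimes g+\alpha_A$.
For $\tau\in T^*M\otimes\mathcal S$ write $\tau(X,Y,Z)=\ip{\tau(X)Y}Z$. Given
also a one-form $\delta$, define $\hat\tau,\tau[\delta]\in T^*M\otimes\mathcal S$
by
\[
\hat\tau(X,Y,Y)=\sum_{A=1,I,J,K}\tau(AY,AY,X),\qquad
\tau[\delta](X,Y,Y)=\sum_{A=1,I,J,K}\ip{AX}Y\ip{A\delta}Y .
\]

Let $E$ be the bundle of $(1,0)$-vectors for $I$. It has a Hermitian product
$(X,Y)=g(X,\bar Y)$, a quaternionic structure $jX=J\bar X$ and a symplectic form
\[
\Omega=\tfrac12(\omega_J+i\omega_K),\qquad \Omega(X,Y)=g(JX,Y)=(Y,jX).
\]
We identify $\bar E$ with $E^*$ by $g$. For a covariant tensor $b$ on $E$ put
$b_X=b(X,\dots)$ and $\wt b(X,Y,\dots)=\overline{b(jX,jY,\dots)}$, and set
$X^\flat=\Omega_X$. A real one-form that appears in a formula on $E$ stands for
its $(1,0)$-part.

The rule $\tau^c(X,Y,Z)=\tau(X,JY,Z)$ identifies $T^*M\otimes\mathcal S$ with
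$E^*\otimes\Lambda^2E^*$, and
\[
\hat\tau^c(X,Y,Z)=-\tau^c(Y,Z,X)-\tau^c(Z,X,Y),\qquad
\tau[\delta]^c_X=-X^\flat\wedge\delta .
\]
Thus $\tau=\phi+\kappa$ with $\hat\tau=\kappa-2\phi$, where $\phi^c$ is the
totally skew part of $\tau^c$. This splitting is orthogonal and treats $I,J,K$
alike. In particular
\begin{equation}\label{eq:conf}
\tau[\delta]=-\tfrac23\phi[\delta]-\tfrac13\kappa[\delta],\qquad
\phi[\delta]^c=\delta\wedge\Omega,\qquad
\kappa[\delta]^c_X=X^\flat\wedge\delta-2\delta(X)\Omega .
\end{equation}
We use the traces $s(\tau)=\sum\tau(e_i)e_i$ and $t(\tau)=\tr\tau(\cdot)$, and
write $s_A=s(\tau_A)$, $t_A=t(\tau_A)$, $p_A=s(\phi_A)$. Since
$t(\hat\tau)=4s(\tau)$, we have
\begin{equation}\label{eq:tr}
t_A=4s_A-6p_A .
\end{equation}

Let $\nabla$ be the canonical Hermitian connection of $(g,I)$, that is, the
part of the Levi-Civita connection which commutes with $I$. For $X,Y,Z\in E$,
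equation \eqref{eq:xi} gives
\begin{equation}\label{eq:cx}
\begin{gathered}
\nabla_X\Omega=-2(\tau_I^c)_X,\qquad
g(\xi_XY,Z)=-(\wt{\tau_J^c}-\wt{\tau_K^c})(X,Y,Z),\\
d\omega_I(\bar X,Y,Z)=2i\,g(\xi_{\bar X}Y,Z)=-2i(\tau_J^c+\tau_K^c)(jX,Y,Z).
\end{gathered}
\end{equation}
The Nijenhuis tensor of $I$ is equivalent to the map
$N\colon E\to\Lambda^2E^*$, $N_Z(X,Y)=-g([X,Y],Z)$. From \eqref{eq:cx},
\begin{equation}\label{eq:N}
N=2(\wt{\phi_J^c}-\wt{\phi_K^c})-(\wt{\kappa_J^c}-\wt{\kappa_K^c}),\qquad
(d\Omega)^{3,0}=-6\phi_I^c .
\end{equation}

\subsection{Types}

Write $W_i(A)$ for the $\W_i$-component of the covariant derivative of
$\omega_A$. The form $\theta_I=s_J+s_K$ is a constant multiple of the Lee form
of $I$, and we give it that name. Replacing $g$ by $e^{2f}g$ adds
$\frac12\tau[df]$ to each $\tau_A$ and $(2n-1)df$ to each $\theta_A$. From
\eqref{eq:cx} we obtain the following reformulation of \cite[\S3]{MS}.

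\begin{lemma}\label{lem:W}
$W_1(I)=0$ if and only if $\phi_J=\phi_K$; $W_2(I)=0$ if and only if
$\kappa_J=\kappa_K$; $W_3(I)=0$ if and only if $\tau_J+\tau_K=\tau[\delta]$ for
some $\delta$; and $W_4(I)=0$ if and only if $\theta_I=0$.\qed
\end{lemma}

As in \cite{MS}, a Gray-Hervella class is written as a hexadecimal digit to
which $\W_i$ contributes $2^{i-1}$. For instance $\ty6=\W_2+\W_3$ and
$\ty E=\W_2+\W_3+\W_4$. The \emph{type} of $M$ is the triple of digits that
records which components are not identically zero. Types, and inclusions
between them, are understood up to permutation. The \emph{reduced type} is
obtained by deleting $\W_4$ from each digit, and is conformally invariant.

\section{Relations of Second Order}\label{sec:second}

Our first relation comes from comparing the two usual expressions for a
$*$-scalar curvature. For a general study of curvature in this setting, see
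\cite{MS3}.

\begin{proposition}\label{prop:Q}
The function
\[
Q_I=-6\dv p_I+12\ip{p_I}{\theta_I}+4|s_I|^2-|\kappa_I|^2+2|\phi_I|^2
+6\ip{\phi_J}{\phi_K}
\]
and its cyclic permutations satisfy $Q_I=Q_J=Q_K$.
\end{proposition}

\begin{proof}
Put $S_A(X)=-\tau_A(AX)$. The Riemann curvature is $R'+\sum R_AA$, where $R'$
has values in $\mathfrak{sp}(n)$ and
\[
R_I(X,Y)=(D_XS_I)(Y)-S_I(\xi_XY)+S_J(X)S_K(Y)+S_K(Y)S_J(X)-(X\leftrightarrow Y).
\]
Let $a_I=\frac12\sum\tr R_I(e_i,Ie_i)$ and
$b_I=\sum\ip{R_I(e_i,e_k)Ie_k}{e_i}$. By the first Bianchi identity, the
$*$-scalar curvature of $I$ equals both $-a_I$ and
$\sum\ip{R'(e_i,e_k)e_k}{e_i}+b_I-b_J-b_K$. Hence $a_A+2b_A$ is independent of
$A$. Now $\sum\ip{\tau(e_i)e_k}{\tau'(e_k)e_i}=\frac14\ip\tau{\hat\tau'}$, so
contraction gives
\begin{align*}
a_I&=\dv^Dt_I+\ip{t_I}{s_I-s_J-s_K}+2\ip{\tau_J}{\tau_K},\\
-2b_I&=4\dv^Ds_I+4\ip{s_J}{s_K}+\ip{\tau_I}{\hat\tau_I-\hat\tau_J-\hat\tau_K}
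+\ip{\tau_J}{\hat\tau_K},
\end{align*}
where $\dv^DV=\sum\ip{D_{e_i}V}{e_i}=\dv V-\ip V{s_I+s_J+s_K}$. Substitute
\eqref{eq:tr} and $\hat\tau=\kappa-2\phi$. Then $a_I+2b_I-Q_I$ is the cyclic sum
of $\ip{\kappa_J}{\kappa_K}-2\ip{\phi_J}{\phi_K}-4\ip{s_J}{s_K}$.
\end{proof}

\begin{corollary}\label{cor:Q}
\begin{enumerate}
\item[{\rm(i)}] Suppose $I$ is of class $\W_1$ and $W_1(J)=0$. If $\theta_K=0$,
then $W_2(J)=0$. If $\theta_J=\theta_K$, or if $M$ is compact and $\theta_J=0$,
then $I$ is K\"ahler.
\item[{\rm(ii)}] The types \ty{257}, \ty{27D}, \ty{356}, \ty{36D} and \ty{56B}
do not occur.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case the torsion is given by one $\phi$ and one $\kappa$. Put
$p=s(\phi)$ and $q=s(\kappa)$.

For (i), $\tau_I=\phi+\kappa$ and $\tau_K=-\tau_J=\phi$, so $\theta_J=q+2p$ and
$\theta_K=q$. The equations $Q_I=Q_K$ and $Q_J=Q_K$ read
\[
|\kappa|^2=4\ip q{q-p},\qquad \dv p=2\ip p{p+q}-|\phi|^2 .
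\]
So $q=0$ gives $\kappa=0$, and $p=0$ gives $\phi=0$. If $q=-2p$, then
$\dv p=-2|p|^2-|\phi|^2$, and on a compact manifold integration gives $\phi=0$.

For (ii), let $(I,J,K)$ first be of class $(\ty2,\ty D,\ty7)$. Then
$\tau_I=\phi+\kappa$, $\tau_K=-\tau_J=\kappa$ and $p=\theta_K=0$. Hence
$0=Q_I-Q_K=2|\phi|^2$, which excludes \ty{257} and \ty{27D}.

Next suppose $W_3(I)=W_2(J)=W_1(K)=0$. Where $\theta_I=0$ we have
$\tau_I=\phi+\kappa$, $\tau_J=-\tau_K=\phi-\kappa$, $\theta_J=2q$ and
$\theta_K=2p$. If $\theta_I$ and $\theta_K$ vanish identically, then
$Q_K-Q_I=12|\phi|^2$, which excludes \ty{356} and \ty{36D}. In general
$p_I=p_J$, so $Q_I-Q_J$ contains no derivatives, and it equals $-8\ip pq$ where
$\theta_I=0$. A conformal change makes $\theta_I$ vanish at any chosen point,
so $\ip{\theta_J-\theta_I}{\theta_K-\theta_I}=0$ everywhere. This excludes
\ty{56B}.
\end{proof}

The second relation is the $(2,2)$-part of $dd\omega_I=0$; compare \cite{MC}.

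\begin{lemma}\label{lem:22}
Suppose $W_3(I)=0$. At a point where $\kappa_J-\kappa_K=\kappa[b]$ with
$b\ne0$, one has $\phi_J-\phi_K=\phi[a]$ for some $a$ in the span of $Jb$ and
$Kb$.
\end{lemma}

\begin{proof}
Write $N=\Psi+\nu$, with $\Psi$ the totally skew part. Then
$d\omega_I=\theta\wedge\omega_I-3i\Psi+3i\bar\Psi$ for some one-form $\theta$.
Summing over a unitary basis of $E$, the $(2,2)$-part of $dd\omega_I=0$ is
\[
(d\theta)^{1,1}\wedge\omega_I=3i\sum(\bar N_a\wedge\Psi_a-N_a\wedge\bar\Psi_a).
\]
Regard $(2,2)$-forms as endomorphisms of $\Lambda^2E^*$. The equation says that
\begin{equation}\label{eq:22}
\nu\Psi^*-\Psi\nu^*=\beta_*,
\end{equation}
where $\beta_*$ is the action as a derivation of a skew-Hermitian endomorphism
$\beta$ of $E^*$.

Let $\gamma=-\wt b$. Split $E=E_0+E'$ orthogonally, with $E_0^*$ spanned by
$\gamma$ and $\wt\gamma$, and write $\Omega=\Omega_0+\Omega'$. By
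\eqref{eq:conf} and \eqref{eq:N},
\[
\nu_X=X'^\flat\wedge\gamma-\gamma(X)(3\Omega_0+2\Omega'),
\]
where $X'$ is the $E'$-part of $X$. We claim that $\Psi=v\wedge\Omega$ with
$v\in E_0^*$.

Let $n\geqslant3$, and put $F=\gamma^\perp\subset E^*$. The map $\nu^*$ vanishes
on the hyperplane $\Sigma\subset\Lambda^2F$ orthogonal to $\Omega'$. So the
compression of $\beta_*$ to $\Lambda^2F$ has rank at most two. Its eigenvalues
are the pairwise sums of those of the compression of $\beta$ to $F$. As
$\dim F\geqslant5$, the latter compression is zero. Thus
$\beta_*\sigma=\gamma\wedge\sigma_B$ on $\Lambda^2F$, for some $B\in E$. For
$\sigma\in\Sigma$ and $X=\Psi^*\sigma$, equation \eqref{eq:22} becomes
\[
\gamma(X)=0,\qquad X'^\flat=-\sigma_B .
\]
Taking $\sigma=\wt\gamma\wedge\alpha$ with $\alpha\in E'^*$ gives $B\in E_0$ and
$X'^\flat=-\wt\gamma(B)\alpha$. Taking $\sigma\in\Lambda^2E'^*$ then gives
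$X'=0$. So $\Psi$ has no part in $\Lambda^2E_0^*\otimes E'^*$ or
$\Lambda^3E'^*$, and its remaining part lies in $E_0^*\otimes\Omega'$, as claimed.

If $n=2$, then $\Psi=v\wedge\Omega$ for some $v\in E^*$. For any $j$-invariant
plane $L$ we have $(\beta_*\Omega_L,\Omega_{L^\perp})=0$, where subscripts denote
orthogonal projections. By \eqref{eq:22},
$(\gamma_{L^\perp},v_{L^\perp})=(v_L,\gamma_L)$. Hence $\re(v_L,\gamma_L)$ is
independent of $L$, and it vanishes for $L=E'$. Taking for $L^*$ the planes
through $\gamma+\epsilon v_{E'}$ shows that $v_{E'}=0$. This proves the claim.

Finally $(\beta_*\Omega',\Omega_0)=0$, and by \eqref{eq:22} this says
$(\gamma,v)=0$. So $v\in\mathbb C\wt\gamma$, which by \eqref{eq:N} is the
assertion.
\end{proof}

\begin{theorem}\label{thm:BBB}
If $I$, $J$ and $K$ are all of class $\W_1+\W_2+\W_4$, then $M$ is locally
conformal hyperK\"ahler.
\end{theorem}

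\begin{proof}
By Lemma~\ref{lem:W}, $\tau_A=\tau[w_A]$ for one-forms $w_A$. Put
$\delta=w_J-w_K$. By \eqref{eq:conf} and Lemma~\ref{lem:22}, $\delta$ lies in
the span of $J\delta$ and $K\delta$, so it is zero. Thus the $w_A$ coincide, and
$d\omega_A=\theta\wedge\omega_A$ for a single one-form $\theta$. This form is
closed because $\dim M>4$.
\end{proof}

\section{Nearly K\"ahler Structures}\label{sec:nK}

This section is devoted to the following result.

\begin{theorem}\label{thm:nK}
Suppose $I$ is of class $\W_1+\W_4$. If $W_2(J)=0$ or $W_3(J)=0$, then $M$ is
locally conformal hyperK\"ahler.
\end{theorem}

In dimension greater than four, every structure of class $\W_1+\W_4$ is locally
conformal to a nearly K\"ahler one, that is, to one of class $\W_1$ \cite{Ig}.
The theorem therefore follows from Propositions \ref{prop:G1} and~\ref{prop:W3}
below. In this section $R$ is the curvature of $\nabla$, and $V,X,Y,Z,W$ are
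vectors in $E$.

\subsection{The K\"ahler Case}

\begin{proposition}\label{prop:K}
If $I$ is K\"ahler and $W_2(J)=0$, then $M$ is hyperK\"ahler.
\end{proposition}

\begin{proof}
Here $\tau_J=\tau_K=0$ and $\kappa_I=0$. So $\nabla_X\Omega=\Phi_X$ for a
$(3,0)$-form $\Phi$, and we must show that $\Phi=0$. Define two products on $E$
by
\[
\Omega(X\times Y,Z)=\Phi(X,Y,Z),\qquad
\Omega(X*Y,Z)=\wt\Phi(X,Y,Z)=\bar\Phi(JX,JY,JZ).
\]
As $\nabla J$ anticommutes with $J$,
\begin{equation}\label{eq:dJ}
(\nabla_XJ)Y=J(X\times Y),\qquad(\nabla_{JX}J)Y=-J(X*Y).
\end{equation}
Since $R(V,X)=0$, the tensor $(\nabla_V\Phi)(X,Y,Z)$ is symmetric in $V,X$.
It is skew in $X,Y,Z$, so $\nabla_V\Phi=0$.

\emph{Second derivatives.} Put
\begin{gather*}
\sA(X;Y,Z,W)=(\nabla_{JX}\Phi)(Y,Z,W),\qquad
\sB(X;Y,Z,W)=(\nabla_X\bar\Phi)(JY,JZ,JW),\\
P(XY,ZW)=\wt\Phi(X\times Y,Z,W),
\end{gather*}
and note that $\wt\sB=-\sA$. By \eqref{eq:dJ}, the Ricci identity for $\Omega$ is
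\[
\sA(Y;X,Z,W)+\sB(X;Y,Z,W)=P(XZ,YW)-P(XW,YZ)-(R(X,JY)\Omega)(Z,W).
\]
Now $g(R(X,JY)Z,JW)$ is symmetric in $X,Z$ and in $Y,W$. So the curvature term
drops out of the cyclic sums over $X,Z,W$ and over $Y,Z,W$. Write $P=S+\Lambda$,
with $S$ symmetric and $\Lambda$ skew under exchange of the two pairs, and let
\[
\bi P(X;Y,Z,W)=P(XY,ZW)+P(XZ,WY)+P(XW,YZ).
\]
Then $\bi S$ is a four-form and $\bi\Lambda$ has no four-form part. Write
$\sA=\sA_4+\sA'$ and $\sB=\sB_4+\sB'$, with $\sA_4,\sB_4$ the four-form parts.
The two cyclic sums give $3(\sA_4-\sB_4)=2\bi S$ and
$3\sA'+\sB'=\sA'+3\sB'=-2\bi\Lambda$. Thus
\begin{equation}\label{eq:AB}
\sA=\sA_4-\tfrac12\bi\Lambda,\qquad \sB=\sB_4-\tfrac12\bi\Lambda,\qquad
\sA_4-\sB_4=\tfrac23\bi S .
\end{equation}

\emph{Third derivatives.} For a pair $X,Y$ put $u=X\times Y$ and $u'=X*Y$, and
consider the operators $F=X\times{}$, $G=Y\times{}$, $F'=X*{}$ and $G'=Y*{}$.
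They are self-adjoint for $\Omega$. Differentiating the products as tensors, we
find
\begin{gather*}
\nabla_V(Y\times Z)=-V\times(Y\times Z),\\
\Omega(\nabla_V(Y*Z),W)=\sB(V;Y,Z,W)+\wt\Phi(V\times Y,Z,W)+\wt\Phi(Y,V\times Z,W).
\end{gather*}
By \eqref{eq:AB}, $\sB(X;X,Y,W)=\Lambda(XY,XW)=-\frac12\Omega(F'u+Fu',W)$. Hence
\[
\nabla_Xu=-Fu,\quad\nabla_Yu=-Gu,\quad
2\nabla_Xu'=F'u-Fu',\quad2\nabla_Yu'=G'u-Gu' .
\]
Differentiate the last two equations along $Y$ and $X$ respectively, and use
$R(X,Y)=0$. The result is an identity, valid for all pairs $X,Y$ at all points:
\begin{equation}\label{eq:C}
Cu=[F,G]\,u',\qquad C=GF'-FG'-4H,
\end{equation}
where $H$ is defined by
$2\Omega(HZ,W)=\sB(X;Y,Z,W)-\sB(Y;X,Z,W)+2\wt\Phi(u,Z,W)$.

\emph{A zero of $u$.} Suppose $\Phi\ne0$ at some point $x$. Let $E_1$ be the
orthogonal complement of $\{X\in E_x:\Phi_X=\Phi_{jX}=0\}$. For a unit vector
$X\in E_1$, the vector $X\times jX$ depends only on the quaternionic line $L$
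spanned by $X$ and $jX$, and lies in $L^\perp\cap E_1$. These spaces form the
complement of the tautological bundle over the quaternionic projective space of
$E_1$, and its Euler class is non-zero. So we may choose a unit $X\in E_1$ such
that $u=0$ for $Y=jX$. Then $u'=-ju=0$ as well. We shall prove $F=G=0$,
contradicting $X\in E_1$.

For this pair, $F'=G^*$ and $G'=-F^*$ in terms of Hermitian adjoints, and
\[
P(XY,\cdot)=P(\cdot,XY)=0,\quad P(XZ,YW)=\Omega(F^*FZ,W),\quad
P(YW,XZ)=\Omega(GG^*Z,W).
\]
Put $\rho=FF^*+GG^*$ and $\rho'=F^*F+G^*G$. From \eqref{eq:AB} and
$\wt\sB=-\sA$ we get
\begin{gather*}
\sB_4(X,Y,Z,W)=\Omega(HZ,W),\qquad \sA_4(X,Y,Z,W)=-\Omega(H^*Z,W),\\
H+H^*=\tfrac13(\rho+\rho'),\qquad
\sA(Z;X,Y,W)=\Omega\bigl((\tfrac14(\rho'-\rho)-H^*)Z,W\bigr).
\end{gather*}
In particular $C=\rho-4H$ has Hermitian part $\frac13(\rho-2\rho')$.

Extend $X$ and $Y$ so that $JX$ and $JY$ are parallel at $x$. By \eqref{eq:dJ},
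$\nabla_{JZ}X=-F'Z$ and $\nabla_{JZ}Y=-G'Z$. Since $\nabla_{JZ}\bar\Phi=0$, we
have $\nabla_{JZ}u'=0$, whereas
\[
\nabla_{JZ}u=\bigl(\tfrac14(\rho'-\rho)-H^*+GF'-FG'\bigr)Z
=\tfrac14(C^*+2\rho+\rho')Z .
\]
Differentiating \eqref{eq:C} at $x$ thus gives $C(C^*+2\rho+\rho')=0$. Taking
adjoints, $C+2\rho+\rho'$ annihilates the image of $C^*$. Its Hermitian part is
$\frac13(7\rho+\rho')$. So $\rho$ and $\rho'$ annihilate that image, and then so
does $C$. This forces $C=0$, and hence $\rho=2\rho'$. But $\rho$ and $\rho'$ have
the same trace, so $F=G=0$.
\end{proof}

\subsection{Strict Factors}

Now let $I$ be nearly K\"ahler. We recall some facts from \cite{Gr,Na}. The
torsion $T$ of $\nabla$ is parallel, $T(X,\bar Y)=0$, and
$\psi=g(T(\cdot,\cdot),\cdot)$ is a three-form on $E$, equal to $N$. The
curvature is of type $(1,1)$. If $X$ and $Z$ lie in orthogonal parallel
subbundles, the first Bianchi identity gives
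\begin{equation}\label{eq:Bi}
(R(X,\bar X)Z,Z)=-|T(X,Z)|^2 .
\end{equation}
The structure is \emph{strict} if $\psi$ has no kernel. In that case
\eqref{eq:Bi} shows that there are no non-zero parallel $(1,0)$-forms.

We also use Nagy's structure theorem \cite{Na}, in the local form stated in
\cite[\S1]{MN}. \emph{A nearly K\"ahler manifold is locally a product of a
K\"ahler manifold and irreducible strict factors, each of which is
six-dimensional, or a twistor space of a positive quaternionic K\"ahler
manifold, or a $3$-symmetric space.} On a twistor space, $E$ is the sum of a
parallel line bundle $\mathcal V$ and its complement $\mathcal H$, and
$\psi\in\mathcal V^*\otimes\Lambda^2\mathcal H^*$ is non-degenerate on
$\mathcal H$.

\begin{proposition}\label{prop:G1}
If $I$ is nearly K\"ahler and $W_2(J)=0$, then $M$ is hyperK\"ahler.
\end{proposition}

\begin{proof}
All the $\kappa_A$ vanish, so
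\begin{equation}\label{eq:Kil}
(\nabla_X\Omega)(X,Y)=0,\qquad(\nabla_{T(X,Y)}\Omega)(X,Y)=0 .
\end{equation}
The second equation follows from the first by the Ricci identity. By
Proposition~\ref{prop:K} it suffices to rule out a local splitting
$M=M_1\times M_0$, $E=E_1+E_0$, with $M_1$ an irreducible strict factor. For a
fixed $Y_0\in E_0$, consider the $(1,0)$-form $\gamma=\Omega(\cdot,Y_0)$ on a
slice $M_1$. The terms of \eqref{eq:Kil} that are linear in $Y_0$ give
\begin{equation}\label{eq:gam}
(\nabla_X\gamma)(X)=0,\qquad(\nabla_{T(X,Y)}\gamma)(X)=0 .
\end{equation}

We first study \eqref{eq:gam} on a strict manifold which is six-dimensional or a
twistor space. There, for generic $X$, the vectors $T(X,Y)$ fill the annihilator
of $X$. So $\nabla_\eta\gamma=L\eta$ for all $\eta\in\bar E=E^*$, where $L$ is a
function. The Ricci identities give
\begin{gather}
dL(\eta)\eta'-dL(\eta')\eta=-\nabla_{T(\eta,\eta')}\gamma,\qquad
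\nabla^2_{X,Y}\gamma-\nabla^2_{Y,X}\gamma=-L\,T(X,Y),\label{eq:R1}\\
\gamma(R(X,\eta)X)=-dL(X)\,\eta(X).\label{eq:R2}
\end{gather}
If $\bar\partial L=0$ on an open set, then \eqref{eq:R1} shows that $\gamma$ is
parallel, and so zero, there. In dimension six, any $(2,0)$-form may be written
as $\psi_V$. Equations \eqref{eq:Kil} for this form say that
$\nabla_XV\in\mathbb CX$ and $\eta(\nabla_\eta V)=0$. They are therefore
equivalent to \eqref{eq:gam} for $\gamma=\bar V$.

\emph{Twistor spaces of dimension greater than six.} In \eqref{eq:R1} take
independent $\eta,\eta'\in\bar{\mathcal H}$ with $T(\eta,\eta')=0$. This shows
that $dL=0$ on $\bar{\mathcal H}$. General $\eta,\eta'\in\bar{\mathcal H}$ now
give $\nabla_V\gamma=0$ for $V\in\mathcal V$. So $\gamma|_{\mathcal H}$ is
parallel along $\mathcal V+\bar{\mathcal V}$, and it vanishes by \eqref{eq:Bi}.
Then $L=0$ and $\gamma=0$. Thus $\Omega(E_1,E_0)=0$, which is impossible because
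$E_1$ has odd rank.

\emph{Dimension six.} Write $\Omega|_{E_1}=\psi_V$ and $\gamma_0=\bar V$. Let
$\gamma_1,\gamma_2,\dots$ be the forms given by a unitary basis of $E_0$. Put
$\epsilon_0=-1$ and $\epsilon_k=1$ for $k>0$. Since $X\mapsto X^\flat$ is an
isometry,
\begin{equation}\label{eq:un}
\sum\epsilon_k\gamma_k(X)\bar\gamma_k(\eta)=(1-|\gamma_0|^2)\,\eta(X).
\end{equation}
By \eqref{eq:R1}, $(\nabla_Y\gamma_k)(X)$ is a fixed non-zero multiple of
$dL_k(T(Y,X))$. Apply $\nabla_Y$ to \eqref{eq:un} and set $\eta=T(Y,X)$. This
gives $\sum\epsilon_kdL_k(\eta)\bar\gamma_k(\eta)=0$ for all $\eta$. Applying
$\nabla^2_{\eta,\eta}$ to \eqref{eq:un} now gives
$\nabla^2_{\eta,\eta}|\gamma_0|^2=0$. On the other hand \eqref{eq:gam} and
\eqref{eq:R1} imply $\nabla^2_{X,X}\gamma_0=0$, so
$\nabla^2_{\eta,\eta}|\gamma_0|^2=dL_0(\eta)\bar\gamma_0(\eta)$. Thus
$\bar\partial L_0=0$ wherever $\gamma_0\ne0$. It follows that $\gamma_0=0$, so
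$\Omega|_{E_1}=0$ on all of $M$.

The part of \eqref{eq:Kil} that is linear in each of $X_1,Y_1\in E_1$ and
$X_0,Y_0\in E_0$ now reads $(\nabla_{T(X_1,Y_1)}\Omega)(X_0,Y_0)=0$. So
$\Omega(X_0,Y_0)$ is a holomorphic function on $M_1$, and it is constant by
strictness. Hence each $\gamma=\Omega(\cdot,Y_0)$ has constant length on $M_1$.
The derivative of $|\gamma|^2$ in the direction $\eta=\gamma$ is $L|\gamma|^2$,
so $\gamma=0$. Then $E_1$ lies in the kernel of $\Omega$, which is absurd.

\emph{The other $3$-symmetric spaces.} These are given by gradings
$\mathfrak g=\mathfrak g^0+\mathfrak g^1+\mathfrak g^2$ modulo three, with
$E_1=\mathfrak g^1$, $T(X,Y)=-[X,Y]$ and $R(X,\eta)=-\operatorname{ad}[X,\eta]$.
By the classification of Wolf \& Gray \cite{WG}, either $\mathfrak g$ is simple
and the grading is inner, or $\mathfrak g=\mathfrak h^3$ with $\mathfrak h$
simple, or $\mathfrak g=\mathfrak{so}_8$ with $\mathfrak g^0$ of type $G_2$ or
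$A_2$. The $\mathfrak g^0$-module $E_1$ is irreducible, or has two summands
$\mathcal V,\mathcal H$ with $[\mathcal V,\mathcal H]\ne0\ne[\mathcal H,\mathcal H]$,
or has three summands no two of which commute. If $\mathfrak g$ has type $G_2$
we have $S^6$ or a twistor space, and these have been dealt with.

Consider first the six-dimensional spaces $SU(3)/T^2$, $\mathbb{CP}^3$ and
$S^3\times S^3$. Take unit weight vectors $X_\alpha,X_\beta\in\mathfrak g^1$ with
$\ip\alpha\beta<0$ and $[X_\alpha,\bar X_\beta]=0$. In each of the three spaces,
such vectors generate $\mathfrak g^1$ under the isotropy group. Putting
$X=X_\alpha+zX_\beta$ and $\eta=z\bar X_\alpha-\bar X_\beta$ in \eqref{eq:R2}
gives
\[
\ip{\alpha-\beta}\alpha\,\gamma(X_\alpha)+z\ip{\alpha-\beta}\beta\,\gamma(X_\beta)=0
\]
for all $z$. So on these three spaces \eqref{eq:gam}, and hence also
\eqref{eq:Kil}, has no non-zero local solution.

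Return to $M_1$. Let $F,F'$ be irreducible summands of $E_1$, possibly equal,
with $[F,F']\ne0$. Let $X$ be a highest weight vector of $F$ and $Y$ a lowest
weight vector of $F'$. Then $X\otimes Y$ generates $F\otimes F'$, so $[X,Y]\ne0$.
We claim that $X$ and $Y$ lie in a graded subalgebra which defines a totally
geodesic copy of one of the three spaces above.
\begin{itemize}
\item In the inner case $X$ and $Y$ are root vectors, and the roots in the plane
of their weights form a system $A_2$ or $B_2$.
\item For $\mathfrak h^3$ use the $\mathfrak{sl}_2^3$ of the highest root. For
$\mathfrak{so}_8\supset G_2$ use the $\mathfrak{sl}_2^3$ of three orthogonal roots
permuted by triality.
\item For $\mathfrak{so}_8\supset A_2$ we have $E_1=S^3\mathbb C^3$, and the cubes
of the three basis vectors generate $\mathfrak{sl}_3$.
\end{itemize}
Equations \eqref{eq:Kil} and \eqref{eq:gam} restrict to these submanifolds and
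to all their translates. It follows that $\Omega(F,F')=0$ and $\Omega(F,E_0)=0$.

If $E_1$ has one or two summands, this makes $\Omega$ degenerate. If it has
three, then $\Omega$ is non-degenerate on each summand $F$. For $X$ in another
summand, \eqref{eq:Kil} gives $\nabla_X(\Omega|_F)=0$, and then
$\nabla_{\bar X}(\Omega|_F)=0$ because $\Omega|_F$ is unitary. So $R(X,\bar X)$ is
trace-free on $F$, contrary to \eqref{eq:Bi}.
\end{proof}

\begin{proposition}\label{prop:W3}
If $I$ is nearly K\"ahler and $W_3(J)=0$, then $M$ is hyperK\"ahler.
\end{proposition}

\begin{proof}
We have $\tau_J=-\tau_K=\phi$ and $\tau_I=\phi+\tau[\delta]$. If $\delta=0$, use
Proposition~\ref{prop:G1}, and if $\phi=0$, use Theorem~\ref{thm:BBB}. Otherwise
the parallel form $\psi$ is nowhere zero, and we work where $\delta\ne0$.
Lemma~\ref{lem:22}, applied to $J$, shows that $\phi=\phi[c]$ with $3c-\delta$
in the span of $K\delta$ and $I\delta$. So $\delta$ lies in the quaternionic line
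of $c$, and $\ip{3c-\delta}\delta=0$.

By \eqref{eq:N}, $\psi=v\wedge\Omega$ with $v=4\wt c$. Scale $g$ so that $|v|=1$,
and write $2\delta=(a-\frac12)\wt v+bv$ on $E$. Then
\begin{equation}\label{eq:ab}
\nabla_X\Omega=\tfrac12\wt v(X)\Omega+X^\flat\wedge(a\wt v+bv),\qquad
|a+\tfrac14|^2+|b|^2=\tfrac9{16},
\end{equation}
and $\nabla_X\psi=0$ becomes
\begin{equation}\label{eq:v}
\bigl(\nabla_Xv+\tfrac12\wt v(X)v\bigr)\wedge\Omega=-a\,X^\flat\wedge\wt v\wedge v .
\end{equation}
The kernel of $\psi$ is a line. So locally $M=M_1\times\Sigma$, where $\Sigma$ is
a Riemann surface, $M_1$ is strict, and $\wt v$ vanishes on $M_1$.

Let $n\geqslant3$. A non-zero three-form divisible by $\Omega$ is not
decomposable, so both sides of \eqref{eq:v} vanish. The line $\mathbb Cv$
consists of the divisors of $\psi$ and is therefore parallel. As $|v|=1$, it
follows that $v$ is parallel on $M_1$, which is impossible.

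Let $n=2$, and let $X'$ be the projection of $X$ to $\ker v\cap\ker\wt v$. Then
\eqref{eq:v} says $\nabla_Xv=-\frac12\wt v(X)v-aX'^\flat$. By \eqref{eq:ab},
derivatives along $\Sigma$ only rescale the two blocks of $\Omega$, so they
preserve $\mathbb Cv$. Thus $v=e^{i\beta}v_0$, where $v_0$ is the value of $v$ on
one slice $M_1$ and $\beta$ is real. Computing $(\nabla v,v)$ gives
$d\beta=-\im\wt v$. So $\beta$ is a non-constant function on $\Sigma$, and $\wt v$
is pulled back from $\Sigma$. Then $\Omega^2=2\wt v\wedge\psi$ is parallel along
$M_1$, and \eqref{eq:ab} gives $b=0$. Moreover
$v\wedge\nabla_{X'}v=a\psi_{X'}$, so $a=e^{2i\beta}a_0$ for a function $a_0$ on
$M_1$. This is incompatible with $|a+\frac14|=\frac34$.
\end{proof}

\section{Almost Hyper-Hermitian Structures}\label{sec:hH}

We can now give the main result. In full, the triples that appear in it are
\begin{gather*}
\ty{444}=(\W_3,\W_3,\W_3),\qquad \ty{224}=(\W_2,\W_2,\W_3),\qquad
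\ty{668}=(\W_2+\W_3,\W_2+\W_3,\W_4),\\
\ty{077}=(0,\W_1+\W_2+\W_3,\W_1+\W_2+\W_3),\\
\ty{0EE}=(0,\W_2+\W_3+\W_4,\W_2+\W_3+\W_4),
\end{gather*}
together with $\ty{16F}=(\W_1,\W_2+\W_3,\W_1+\W_2+\W_3+\W_4)$.

\begin{theorem}\label{thm:main}
Let $M$ be a connected almost hyper-Hermitian manifold of dimension
$4n\geqslant8$ that is not locally conformal hyperK\"ahler. Then either
\begin{enumerate}
\item[{\rm(i)}] the type of $M$ contains one of \ty{444}, \ty{224}, \ty{668},
\ty{077}, \ty{0EE}, or
\item[{\rm(ii)}] $M$ is non-compact and has type \ty{16F}.
\end{enumerate}
Each of the five types in {\rm(i)} occurs on the torus $T^{4n}$, for every
$n\geqslant2$.
\end{theorem}

\begin{proof}
Suppose (i) fails. Since the type does not contain \ty{444}, we may assume
$W_3(I)=0$. By Theorem~\ref{thm:BBB} we may also assume $W_3(K)\ne0$.

Suppose $W_2(I)\ne0$. As \ty{224} is absent, $W_2(J)=0$. Then $W_2(K)\ne0$ by
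Lemma~\ref{lem:W}, and the absence of \ty{224} now gives $W_3(J)=0$. So $J$ is of
class $\W_1+\W_4$ and $W_3(I)=0$, contrary to Theorem~\ref{thm:nK}.

Thus $I$ is of class $\W_1+\W_4$. By Theorem~\ref{thm:nK}, the types of $J$ and
$K$ both contain $\W_2+\W_3$. As \ty{668} is absent, $\theta_I=0$. As \ty{077} is
absent, we may assume $W_1(J)=0$. Corollary~\ref{cor:Q}(i) gives $\theta_K\ne0$,
and as \ty{0EE} is absent, $\theta_J=0$. Hence $\tau_K=-\tau_J\ne0$ and the type
is \ty{16F}. By Corollary~\ref{cor:Q}(i), $M$ is not compact.

For the examples, note that the tensors $\tau_A$ of a product are the direct sums
of those of the factors. So the Lee forms add, and $W_3(I)$ vanishes on a product
only if $\tau_J+\tau_K=0$ on both factors. It is enough to work in dimension four
or eight and multiply by a flat torus.

Take a K\"ahler metric $g$ on a complex torus $T^4$ with non-constant determinant
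$e^{2f}$, and put $\Omega=e^fdz^1\wedge dz^2$. Then $\tau_J=\tau_K=0$, $\phi_I=0$,
and $\theta_J=\theta_K$ is a non-zero constant multiple of $df$. The product with
a flat torus has type \ty{0EE}, and a conformal change of the product has type
\ty{866}.

Next take the flat structure on $T^4\times T^4$, with $g=g_1+g_2$ and
$\Omega=\Omega_1+\Omega_2$. Let $f$ be a non-constant function on the first
factor.
\begin{itemize}
\item Replace $\Omega_2$ by $e^{if}\Omega_2$, as in \cite[\S4]{GM}. Then
$\tau_J=\tau_K=0$ and $\tau_I^c=-\frac i2\partial f\otimes\Omega_2$, so the type is
\ty{077}.
\item Keep $\Omega$ and replace $g_2=|dz^3|^2+|dz^4|^2$ by
$e^f|dz^3|^2+e^{-f}|dz^4|^2$. Then $\omega_J$ and $\omega_K$ are closed, and
$d\omega_I$ is primitive and non-zero. The type is \ty{422}.
\item Keep $I,J,K$ and use the metric $e^{-2f/3}(g_1+e^fg_2)$. Each $d\omega_A$ is
primitive and non-zero, so the type is \ty{444}.\qedhere
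\end{itemize}
\end{proof}

\begin{corollary}\label{cor:Hitchin}
Fix $n\geqslant2$ and a triple $\mathcal C$ of Gray-Hervella classes.
\begin{enumerate}
\item[{\rm(i)}] Every compact $4n$-manifold of class $\mathcal C$ is locally
conformal hyperK\"ahler if and only if $\mathcal C$ contains none of \ty{444},
\ty{224}, \ty{668}, \ty{077}, \ty{0EE}.
\item[{\rm(ii)}] Every such manifold is hyperK\"ahler if and only if, in
addition, $\mathcal C$ does not contain \ty{888}.
\end{enumerate}
Unless $\mathcal C=\ty{16F}$, both statements hold without the word ``compact''.
\end{corollary}

\begin{proof}
Type \ty{888} occurs on a Hopf manifold. Every triple that strictly contains
\ty{16F} contains one of the five listed. The result now follows from
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Among the ordered triples allowed in (i), the numbers fixed by the identity, a
transposition and a three-cycle are $2486$, $130$ and $8$. For (ii) they are
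$2182$, $98$ and $4$. So there are $482$ unordered triples in (i), of which $414$
are in (ii). The Corollary contains the criteria of \cite{Hi}, \cite{MSY} and
\cite[\S4]{MS}. One simple new case is that a metric with two anticommuting nearly
K\"ahler structures is hyperK\"ahler.
\end{remark}

\section{Examples}\label{sec:ex}

The examples in this section are local. We pass to open subsets without comment,
so that each component $W_i(A)$ is either identically zero or nowhere zero.

\subsection{Structures Depending on One Variable}

Let $TM=V_0+V'$, where $V_0$ has orthonormal basis $e_0$, $e_1=Ie_0$, $e_2=Je_0$,
$e_3=Ke_0$. Write $\omega_I=e^{01}+e^{23}+\omega_I'$, and so on. Suppose
$e^0=dt$ and, cyclically,
\[
de^1=\alpha_1e^{01}+z_1e^{23}-x_1\omega_I',\qquad
d\omega_I'=\mu\,e^0\wedge\omega_I'+y_3e^3\wedge\omega_J'-y_2e^2\wedge\omega_K' .
\]
With $U_1=\alpha_2+\alpha_3-z_1$ and $V_1=\mu+x_1$, we get
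\begin{equation}\label{eq:block}
d\omega_I=U_1e^{023}+V_1e^0\wedge\omega_I'+(y_3-x_2)e^3\wedge\omega_J'
-(y_2-x_3)e^2\wedge\omega_K' .
\end{equation}
By \eqref{eq:xi}, $d\omega_I(X,Y,Z)$ is twice the cyclic sum of
$\tau_J(JX,KY,Z)-\tau_K(KX,JY,Z)$, and the three forms $d\omega_A$ determine the
$\tau_A$ by Lemma~\ref{lem:W}. Substitution shows that \eqref{eq:block}
corresponds to
\[
2\tau_A(X)=e^0(X)(u_A\pi_0+v_A\pi')+w_A\,\tau[e^0](\pi'X),
\]
where $\pi_0,\pi'$ are the two projections, $u_J+u_K=U_1$, $w_J+w_K=V_1$ and
$v_I=y_1-x_1$. A tensor of this form has $\phi=0$ when $v=2w$, has $\kappa=0$
when $u=v+w=0$, and is of the form $\tau[\delta]$ when $v=u-w=0$. Therefore
\begin{align*}
W_1(I)=0&\iff x_2+y_2=x_3+y_3,\\
W_2(I)=0&\iff U_2=U_3\ \text{ and }\ y_2-2x_2=y_3-2x_3,\\
W_3(I)=0&\iff U_1=V_1\ \text{ and }\ y_2+y_3=x_2+x_3,
\end{align*}
and $2\theta_I=(U_1+2(n-1)V_1)\,dt$.

We take $e^k=a_k(t)\varepsilon^k$ and $\omega_A'=b(t)\varpi_A$ in one of two
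models. Let $\omega_A^0$ be the flat K\"ahler forms of $\mathbb H^{n-1}$.

In model (H) we work on $\mathbb R\times\mathbb C\times\mathbb H^{n-1}$. Let
$\varphi$ be the first coordinate, and let $\vartheta$ be a holomorphic contact
form with $d\vartheta=\omega^0_J+i\omega^0_K$. Put $\varepsilon^1=d\varphi$,
$\varepsilon^2+i\varepsilon^3=e^{i\varphi}\vartheta$, $\varpi_I=\omega_I^0$ and
$\varpi_J+i\varpi_K=e^{i\varphi}d\vartheta$. Then
\[
x=-(0,a_2,a_3)/b,\qquad y=(-1/a_1,0,0),\qquad z=(0,a_2/a_3,a_3/a_2)/a_1 .
\]

In model (S) we work on $SU(2)\times\mathbb H^{n-1}$, with
$d\varepsilon^1=2\varepsilon^{23}$ cyclically. The triple $\varpi_A$ is the triple
$\omega_A^0$ rotated by the adjoint representation. Then $x=0$, $y_k=-2/a_k$ and
$z_1=2a_1/a_2a_3$.

In both models $\alpha_k=a_k'/a_k$ and $\mu=b'/b$. Table~\ref{tab:ex} lists four
choices. All their Lee forms are exact, and in the first two rows they are
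pairwise distinct.

\begin{table}[htbp]
\centering\small\setlength{\tabcolsep}{3pt}
\begin{tabular}{ccccccc}
\hline
&$(a_1,a_2,a_3;b)$&$x$&$y$&$U$&$V$&Type\\
\hline
H&$(-1,1,-1;1)$&$(0,-1,1)$&$(1,0,0)$&$(0,-1,-1)$&$(0,-1,1)$&\ty{3AF}\\
H&$(-t/2,1,-2;t)$&$(0,-1,2)/t$&$(2,0,0)/t$&$(0,0,-3)/t$&$(1,0,3)/t$&\ty{F2D}\\
H&$(1,-e^{-t},-e^{-t};2e^{-t})$&$(0,1,1)/2$&$(-1,0,0)$&$-(2,2,2)$&$-(2,1,1)/2$&\ty{CDD}\\
S&$(-t,-t,t;1)$&$0$&$(2,2,-2)/t$&$0$&$0$&\ty{334}\\
\hline
\end{tabular}
\caption{Examples in every dimension $4n\geqslant8$}\label{tab:ex}
\end{table}

In the first row, $\tau_J+\tau_K=0$ and $\tau_I-\tau_J=\tau[\delta]$ with
$\delta=-\frac12e^0$. Replace $I,J$ by $(I+J)/\sqrt2$, $(J-I)/\sqrt2$. By
\eqref{eq:xi} this fixes $\tau_K$ and $\tau_I+\tau_J$, and turns $\tau_I-\tau_J$
into $\tau[K\delta]$. The new structure has type \ty{BBF}. Its form $\theta_K$ is
exact and differs from the other two Lee forms.

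\subsection{Structures on Lie Groups}

Consider the complex nilpotent group with holomorphic unitary coframe
$\alpha^k,\beta_k$, $k=1,2,3$, where $d\alpha^k=0$ and $d\beta_1=\alpha^{23}$
cyclically. Put $\Omega=\sum\alpha^k\wedge\beta_k$. The structure is invariant
under $SU(3)$. There are no invariant one-forms, and the invariant elements of
$E^*\otimes\Lambda^2E^*$ are three-forms. So all the $\kappa_A$ and $\theta_A$
vanish. The form $d\omega_J=-6\re\alpha^{123}$ has non-zero parts of both types
for $J$, and similarly for $K$. As $I$ is integrable and not K\"ahler, we obtain
type \ty{455} with $n=3$.

Now let $G$ be a six-dimensional group with unitary $(1,0)$-forms $\vartheta^k$
such that, cyclically,
\[
d\vartheta^1=a\,\vartheta^{23}+\bar\vartheta^2\wedge\vartheta^3
+\vartheta^2\wedge\bar\vartheta^3+c\,\bar\vartheta^{23}.
\]
The case $(a,c)=(2,-1)$ is the nearly K\"ahler $S^3\times S^3$. The case
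$(a,c)=(1,1)$ is $SU(2)\times\mathbb R^3$, of type $\W_1+\W_3$. Let $\Sigma$ be a
Riemann surface with a unit $(1,0)$-form $\zeta$, and write
$d\zeta=\varsigma\wedge\zeta$ with $\varsigma$ imaginary. Let $h$ be a real
function on $\Sigma$, with $\partial h=h_\zeta\zeta$. On $G\times\Sigma$ take the
product structure $I$ and
\[
\Omega=e^{-ih}\vartheta^1\wedge\zeta+e^{ih}\vartheta^{23}.
\]
By \eqref{eq:cx} and \eqref{eq:N}, $\phi_A^c=f_A\,\zeta\wedge\Omega$, where
\[
6f_I=-ae^{-2ih}-ih_\zeta,\qquad f_J-f_K=c/2,\qquad6(f_J+f_K)=(2-a)e^{-2ih}.
\]
Since $\Omega^2=2\vartheta^{123}\wedge\zeta$ and $\vartheta^{123}$ is parallel,
$t_I^{1,0}=-2\varsigma^{1,0}$. Also $p_A^{1,0}=-2f_A\zeta$, $\kappa_J=\kappa_K$ and
$\theta_I=0$. So \eqref{eq:tr} gives
\[
\theta_J^{1,0}=-\tfrac12\varsigma^{1,0}+(\tfrac12c-3f_I)\zeta,\qquad
\theta_K^{1,0}=\theta_J^{1,0}-c\,\zeta .
\]

First take $h=0$ and $\varsigma^{1,0}=k\zeta$ for a real constant $k$, so that
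$\re\zeta$ is closed. Choose $k=a+c$. Then $\theta_J=0$, and $\theta_K$ is exact
and non-zero. For $S^3\times S^3$ the three $f_A$ are distinct, and by
Theorem~\ref{thm:nK} the type is \ty{17F}. For $SU(2)\times\mathbb R^3$ we have
$f_I=f_K\ne f_J$, $s_I\ne s_K$ and $d\omega_J\ne0$. Since \ty{56B} is impossible,
the type is \ty{56F}.

Next, for $S^3\times S^3$, let $w$ be a holomorphic coordinate on $\Sigma$, let $h$
depend only on $\re w$, and put
\[
\zeta=Z\,dw,\qquad Z=-ih'r,\qquad r=(3+4e^{-2ih})^{-1}.
\]
Then $f_I=f_K=\frac14$. The forms $4\theta_J^{1,0}$ and $4\theta_K^{1,0}$ are
$(\bar Z'/\bar Z-mZ)\,dw$, with $m=5$ and $m=1$ respectively. The imaginary part
of this coefficient is $h'((6+m)\re r-2)$. For $h$ near $\pi/2$ and $h'\ne0$ it is
non-zero, so by Theorem~\ref{thm:nK} the type is \ty{1EF}. Solving
$h'((6+m)\re r-2)=1$, we may make either $\theta_J$ or $\theta_K$ exact.

Finally, on $S^3\times S^3\times\mathbb C^3$ take
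$\Omega=\sum\vartheta^k\wedge dz^k$. The Lee forms vanish by invariance under
$SO(3)$. By Theorem~\ref{thm:nK} and Corollary~\ref{cor:Q}(i), the type is
\ty{177}.

\section{Tables and Comments}\label{sec:tables}

The $167$ types of \cite{MS} fall into $33$ reduced types. Fourteen of these,
containing $75$ types, are shown in Table~\ref{tab:res}.

\begin{table}[htbp]
\centering\small
\begin{tabular}{clll}
\hline
Reduced&Occur&Do not occur&Undecided\\
\hline
\ty{033}&&\ty{0BB 338 8BB}&\\
\ty{055}&&\ty{055 0DD 558 8DD}&\\
\ty{066}&\ty{0EE 668 8EE}&\ty{066}&\\
\ty{114}&&\ty{114 11C 499 99C}&\\
\ty{127}&&\ty{1AF 29F 79A 9AF}&\\
\ty{137}&&\ty{17B 1BF 379 39F 79B 9BF}&\\
\ty{155}&&\ty{155 15D 1DD 559 59D 9DD}&\\
\ty{167}&\ty{1EF 69F 79E 9EF}&\ty{167 17E 679}&\ty{16F}\\
\ty{237}&\ty{2BF 3AF 7AB ABF}&&\ty{27B 37A}\\
\ty{257}&\ty{2DF 5AF 7AD ADF}&\ty{257 27D}&\ty{25F 57A}\\
\ty{333}&&\ty{3BB BBB}&\\
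\ty{337}&\ty{7BB BBF}&&\ty{37B 3BF}\\
\ty{356}&&\ty{356 36D 56B}&\ty{35E 3DE 5BE 6BD BDE}\\
\ty{357}&\ty{3DF 5BF 7BD BDF}&&\ty{357 35F 37D 57B}\\
\hline
\end{tabular}
\caption{Types grouped by reduced type. The $92$ types not shown all occur.}
\label{tab:res}
\end{table}

\begin{theorem}\label{thm:count}
The $38$ types in the column ``Do not occur'' of Table~\ref{tab:res} are
impossible in every dimension $4n\geqslant8$. The $21$ types in the column
``Occur'' and the $92$ types not shown exist in every dimension $4n\geqslant24$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:nK} removes the rows \ty{033}, \ty{055}, \ty{114}, \ty{127},
\ty{137} and \ty{155}, and Theorem~\ref{thm:BBB} removes the row \ty{333}. The
other nine exclusions follow from Corollary~\ref{cor:Q}. For \ty{679}, first make
$I$ nearly K\"ahler by a local conformal change.

A conformal change adds an arbitrary exact form to all three Lee forms. So the
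column ``Occur'' is obtained from the examples \ty{0EE}, \ty{1EF}, \ty{3AF},
\ty{2DF} and \ty{BBF}, and from the product $\ty{2DF}\times\ty{343}$. Flat factors
are added where needed.

For the other nineteen reduced types, we have examples with vanishing Lee forms:
\ty{000}, \ty{077}, \ty{177}, \ty{224}, \ty{334}, \ty{444}, \ty{455} and the products
\begin{align*}
\ty{266}&=\ty{224}\times\ty{242},&\ty{277}&=\ty{077}\times\ty{224},&
\ty{367}&=\ty{343}\times\ty{224},\\
\ty{377}&=\ty{077}\times\ty{334},&\ty{466}&=\ty{422}\times\ty{444},&
\ty{477}&=\ty{077}\times\ty{444},\\
\ty{555}&=\ty{455}\times\ty{545},&\ty{567}&=\ty{545}\times\ty{422},&
\ty{577}&=\ty{545}\times\ty{077},\\
\ty{777}&=\ty{077}\times\ty{707},&\ty{666}&=\ty{224}\times\ty{242}\times\ty{422},&
\ty{677}&=\ty{077}\times\ty{422}\times\ty{224}.
\end{align*}
In view of conformal changes, it remains to find, for each of these and each $A$,
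an example with exact Lee forms in which $\theta_A$ differs from the other two and
those two agree. This is needed only when neither of the other two structures is
integrable, because integrability of $I$ forces $\theta_J=\theta_K$.

Three factors have this property for $A=I$. Two are the four-torus used for
\ty{0EE} in the proof of Theorem~\ref{thm:main}, with the metrics $g$ and
$e^{-f}g$. In a product these contribute the reduced types \ty{066} and \ty{422}.
The third is the example \ty{CDD}, of reduced type \ty{455}. In all cases but
two, one of them can be permuted so that its distinguished structure is $A$ and
its reduced type lies in the given one. We substitute it for a factor of the same
reduced type if there is one, and adjoin it otherwise. The two exceptions are
supplied by \ty{17F} and \ty{56F}. All these products have dimension at most $24$,
and flat factors give the higher dimensions.
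\end{proof}

Thus the bound $167$ drops to $129$, and in dimension at least $24$ the true
number of types is at least $113$. No undecided type includes an integrable
structure. So in these dimensions the classification is complete when one of
$I,J,K$ is integrable: exactly $31$ of the $43$ such types in \cite{MS} occur. It
is also complete when the three structures have the same type. There the only
case to be removed is $\W_1+\W_2+\W_4$, which is the one left open in \cite{MS}.

We have not been able to decide the $16$ types in the last column of
Table~\ref{tab:res}. Only \ty{16F} bears on Corollary~\ref{cor:Hitchin}: that
Corollary holds for all triples without compactness precisely if this type has no
local example.

\end{document}
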